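# Integrating the ground state: a short proof of the Aldeghi–Rohleder inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldeghi and Rohleder proved strict inequalities between the lowest eigenvalues of two mixed Dirichlet–Neumann problems on a convex planar domain. Their test function is a derivative of an eigenfunction. We use a primitive instead. The proof then stays in $H^1$ and reduces to one-variable integration by parts. It needs no boundary smoothness, and it replaces their monotonicity hypothesis by a weaker sign condition. The same computation proves their conjecture that no angle condition is needed for complementary boundary conditions.

## 1. Known and new results

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain, with outer unit normal $\nu$ and counterclockwise unit tangent $\tau$. All functions are real-valued. For a nonempty open arc $D\subset\partial\Omega$, put

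$$
V(D)=\{v\in H^1(\Omega):v|_D=0\},\qquad
\lambda(D)=\min_{0\ne v\in V(D)}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}.
$$

This is the lowest eigenvalue of $-\Delta$ with a Dirichlet condition on $D$ and a Neumann condition elsewhere.

**Theorem 1.** *Let $\Gamma\subset\partial\Omega$ be an open arc such that the interior angles of $\Omega$ at both its end points are less than $\pi/2$. Let $\Gamma'$ be an open straight segment in $N=\partial\Omega\setminus\Gamma$, with outer unit normal $b$. Assume one of the following:*

- **(M)** *$(b\cdot\tau)(b\cdot\nu)$ is non-increasing along $N$, traversed counterclockwise;*
- **(S)** *$b\cdot\nu\ge0$ almost everywhere on $N$.*

*Then $\lambda(\Gamma')<\lambda(\Gamma)$.*

**Previous work.** For piecewise smooth boundaries and under (M), this is the main result of Aldeghi and Rohleder [2, Theorem 3.3]. Their other main theorem [2, Theorem 3.1] is the case $N=\overline{\Gamma'}$, in which (M) holds trivially. Earlier, Siudeja [7] treated certain right triangles and conjectured an ordering of the mixed eigenvalues of all triangles. Rohleder [6] proved non-strict inequalities for convex polygons. Chen, Gui and Yao [4, Section 7] later completed the proof of Siudeja's conjecture.

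Following [5, 6], the proof in [2] uses the test function $b\cdot\nabla u$, where $u$ is the ground state for $\Gamma$. It requires:

1. $H^2$ regularity of $u$ up to the boundary, including at curvilinear mixed corners;
2. a curvature identity for $\int_\Omega\det D^2u$, proved with a capacity argument;
3. an analysis of equality in five cases, using unique continuation, critical points at corners and Courant's theorem.

Aldeghi [1] extended this method to Schrödinger operators and, for complementary conditions, obtained a non-strict inequality in higher dimensions. The paper [3] treats complementary conditions on further domains through a variational principle for vector fields, again with acute angles and $H^2$ regularity. I know of no proof of [2, Theorem 3.3] by a different method.

**What is new.** The proof below needs none of items 1–3, and no second derivative of $u$ enters the computation. Both the inequality and its strictness are read off from one identity, (8). The theorem also becomes more general. The boundary need not be piecewise smooth, and (S) is weaker than (M), as Step 1 shows. For example, the quadrilateral in [2, Example 3.7] satisfies (S) but not (M).

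Section 4, which is not needed for Theorem 1, proves the conjecture stated at the end of [2, Section 3].

**Theorem 2.** *If $\Gamma'$ is any open straight segment in the boundary of a bounded convex planar domain $\Omega$, and $\Gamma=\partial\Omega\setminus\overline{\Gamma'}$, then $\lambda(\Gamma')<\lambda(\Gamma)$.*

We use only basic $H^1$ theory on Lipschitz domains, interior smoothness of eigenfunctions, and the strong minimum principle for superharmonic functions.

## 2. Two elementary facts

**Positivity.** A minimizer $v$ for $\lambda(D)$ satisfies

$$
\int_\Omega\nabla v\cdot\nabla\varphi=\lambda(D)\int_\Omega v\varphi
\qquad\text{for all }\varphi\in V(D).
$$

Replacing $v$ by $|v|$, we may take it nonnegative.

**Lemma.** *A nonnegative minimizer $v$ for $\lambda(D)$ is smooth and positive in $\Omega$. Its trace does not vanish identically on any open arc in $\partial\Omega\setminus D$.*

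*Proof.* In $\Omega$ the function $v$ is smooth and superharmonic, hence positive. Suppose it vanishes on such an arc, and take a small disc $B$ centred on that arc. The extension of $v$ by zero lies in $H^1(B)$. It solves $-\Delta v=\lambda(D)v$ in $B$, since every $\varphi\in C_c^\infty(B)$ is an admissible test function. So it is positive throughout $B$, by the same argument. But it vanishes on $B\setminus\overline\Omega$. ∎

Extension by zero is a standard device, also used in [2, Lemma 4.2].

**Leibniz's rule.** Choose coordinates so that $\Gamma'$ lies on the $x$-axis and contains the origin, and $\Omega\subset\{y>0\}$. Then $b=(0,-1)$ and

$$
\Omega=\{(x,y):x\in I,\ g(x)<y<h(x)\},\qquad I=(\ell,r),
$$

with $g$ convex and $h$ concave. For $f\in H^1(\Omega)$, let $f_-(x)$ and $f_+(x)$ be its traces on the graphs of $g$ and $h$. For almost every $x$, these are the end values of the absolutely continuous function $f(x,\cdot)$. In the weak sense,

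$$
\begin{aligned}
\partial_x\int_{g(x)}^y f(x,t)\,dt&=\int_{g(x)}^y f_x(x,t)\,dt-g'f_-,\\
\partial_x\int_y^{h(x)} f(x,t)\,dt&=\int_y^{h(x)} f_x(x,t)\,dt+h'f_+.
\end{aligned}\tag{1}
$$

The traces of these primitives on the two graphs are obtained by setting $y=g(x)$ or $y=h(x)$. For $f\in C^1(\overline\Omega)$ all this is calculus. The general case follows by density and continuity of the trace, because $g'$ and $h'$ are locally bounded in $I$. By Cauchy–Schwarz, both vertical integrations are bounded operators on $L^2(\Omega)$.

## 3. Proof of Theorem 1

Write $\lambda=\lambda(\Gamma)$, let $u>0$ be a corresponding minimizer, and set

$$
q(v,\varphi)=\int_\Omega(\nabla v\cdot\nabla\varphi-\lambda v\varphi).
$$

It suffices to find $w\in V(\Gamma')$ with $q(w,w)<0$.

### Step 1. Geometry

Traverse $\partial\Omega$ counterclockwise, first along $N$ from its initial point $P_-$ to its final point $P_+$, and then along $\Gamma$. Write $\tau=(\cos\theta,\sin\theta)$, with $\theta$ non-decreasing and $\theta=0$ on $\Gamma'$. Let $\alpha=\inf_N\theta\le0$ and $\beta=\sup_N\theta\ge0$.

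The tangent turns by $2\pi$ in total, and by more than $\pi/2$ at each of $P_\pm$. Hence, for some $\varepsilon>0$,

$$
\beta+\frac\pi2+\varepsilon\le\theta\le\alpha+\frac{3\pi}2-\varepsilon
\qquad\text{on }\Gamma.\tag{2}
$$

In particular $\beta-\alpha<\pi$. So on $N$ we have $|\theta|<\pi$, and $\sin\theta$ has the sign of $\theta$.

Now $b\cdot\tau=-\sin\theta$ and $b\cdot\nu=\cos\theta$. Under (M), the product $\sin\theta\cos\theta$ is nonpositive before $\Gamma'$ and nonnegative after it. This forces $\cos\theta\ge0$ on $N$. **Thus (M) implies (S)**, and from now on we use only (S).

We have $\cos\theta\ge0$ on $N$ and, by (2), $\cos\theta<0$ on $\Gamma$. Therefore $\Gamma$ is the graph of $h$, while $N$ consists of the graph of $g$ and the vertical sides, if any. On $\Gamma$ we have $\theta=\pi+\arctan h'$. So (2) says that $\arctan h'$ stays within $\pi/2-\varepsilon$ of every angle in $[\alpha,\beta]$. Consequently $h'$ is bounded, and

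$$
\cos\theta+m\sin\theta>0\quad\text{on }N,
\qquad\text{where }
m=\begin{cases}h'(\ell+)&\text{for }x<0,\\ h'(r-)&\text{for }x\ge0.\end{cases}\tag{3}
$$

### Step 2. The test function

We integrate $u\,dy$ from the origin, first along $N$ and then vertically upwards. Parametrize $N$ by arc length $s$, with $s=0$ at the origin, and put

$$
C(s)=\int_0^s u\sin\theta\,ds'.
$$

This function is absolutely continuous and vanishes on $\Gamma'$. It is nonnegative because $s\sin\theta\ge0$. Let $c(x)$ be its value at the point $(x,g(x))$, so that $c'=g'u_-$. Define

$$
\boxed{\,w(x,y)=c(x)+\int_{g(x)}^y u(x,t)\,dt.\,}
$$

The term $c'$ cancels the boundary term in (1), and so

$$
w_x=\int_{g(x)}^y u_x(x,t)\,dt,\qquad w_y=u,\qquad w_-=c.\tag{4}
$$

Hence $w\in V(\Gamma')$ and $w>0$ in $\Omega$.

Let $W=w_+=c+\int_g^h u\,dy$. Apply Green's formula $\oint u\,dy=\iint u_x$ to the parts of $\Omega$ on either side of the line $x=a$. Since $u=0$ on $\Gamma$, for almost every $a\in I$ we get

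$$
W(a)=C(P_-)+\int_{\Omega\cap\{x<a\}}u_x
=C(P_+)-\int_{\Omega\cap\{x>a\}}u_x.
$$

Thus $W\in H^1(I)$, and its continuous representative satisfies

$$
W'=\int_g^h u_x\,dy,\qquad W(\ell)=C(P_-),\qquad W(r)=C(P_+).\tag{5}
$$

Moreover $W>0$ throughout $I$, since $c\ge0$ and $u$ is continuous and positive in $\Omega$.

### Step 3. Its energy

Integrate once more, this time from the top:

$$
\varphi(x,y)=\int_y^{h(x)}w(x,t)\,dt,\qquad
\varphi_x=h'W+\int_y^{h(x)}w_x(x,t)\,dt,\qquad
\varphi_y=-w.
$$

Since $h'$ is bounded and $\varphi_+=0$, we have $\varphi\in V(\Gamma)$. Therefore $q(u,\varphi)=0$.

On almost every vertical slice, integrate by parts in $y$, using (4), (5) and $u_+=0$:

$$
\begin{aligned}
\int_g^h u_x\varphi_x\,dy&=\int_g^h w_x^2\,dy+h'WW',\\
\int_g^h u_y\varphi_y\,dy&=\int_g^h w_y^2\,dy+c\,u_-,\\
\int_g^h u\varphi\,dy&=\int_g^h (w-c)\,w\,dy.
\end{aligned}
$$

In the first and third lines we used that $w_x$ and $w-c$ are the primitives of $u_x$ and $u$ that vanish at $y=g(x)$. Integrating in $x$ gives

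$$
q(u,\varphi)=q(w,w)+\lambda\int_\Omega cw+\int_I c\,u_-\,dx+\int_I h'WW'\,dx.\tag{6}
$$

### Step 4. The sign

Since $h$ is concave, $\mu=-h''$ is a nonnegative measure on $I$. Integration by parts, (5) and $C(0)=0$ give

$$
\begin{aligned}
\int_I h'WW'\,dx
&=\frac12\int_IW^2\,d\mu+\frac12h'(r-)\,C(P_+)^2-\frac12h'(\ell+)\,C(P_-)^2\\
&=\frac12\int_IW^2\,d\mu+\int_N m\,Cu\sin\theta\,ds.
\end{aligned}\tag{7}
$$

Also $\int_I c\,u_-\,dx=\int_N Cu\cos\theta\,ds$. As $q(u,\varphi)=0$, equation (6) becomes

$$
\boxed{\,-q(w,w)=\lambda\int_\Omega cw+\frac12\int_IW^2\,d\mu+\int_N Cu\,(\cos\theta+m\sin\theta)\,ds.\,}\tag{8}
$$

All three terms on the right are nonnegative, the last by (3). At least one is positive:

- If $N$ is a horizontal segment, then $h$ is positive in $I$ and vanishes at both ends. Hence $\mu\ne0$, and the second term is positive.
- Otherwise $\sin\theta\ne0$ on some open arc of $N$, so $C\not\equiv0$ by the Lemma. Since $C(0)=0$ and $(C^2)'=2Cu\sin\theta$, the product $Cu$ is not zero almost everywhere. The third term is then positive.

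Thus $q(w,w)<0$, and $\lambda(\Gamma')<\lambda(\Gamma)$. ∎

**Remark.** Two sides of an equilateral triangle show that (S) cannot simply be omitted. Opposite sides of a rectangle show the same for the angle condition, as noted in [2].

## 4. Proof of Theorem 2

Keep the coordinates of Section 2 and the notation $\lambda,u,q,\mu$. Now $u\,dy=0$ along all of $\partial\Omega$, because $u=0$ on $\Gamma$ and $dy=0$ on $\Gamma'$. In particular $g'u_-=0$. We also still have $u_+=0$.

Define $w$, $W$ and $\varphi$ as before, with $c=0$. As in Step 2, (4) holds, $w\in V(\Gamma')$, $W>0$ in $I$, and

$$
W'=\int_g^h u_x\,dy,\qquad W\in H_0^1(I).
$$

Two points need attention: $h'$ may be unbounded, and $\varphi$ need not vanish on all of $\Gamma$.

First, let $d(x)=\operatorname{dist}(x,\partial I)$. Concavity and positivity of $h$ give $|h'|\le(\sup h)/d$. Hardy's inequality $\|W/d\|_{L^2}\le2\|W'\|_{L^2}$, valid on $H_0^1(I)$, shows that $h'W\in L^2(I)$. So $\varphi\in H^1(\Omega)$, and (6) holds. By Cauchy–Schwarz, $W^2=o(d)$ at both ends of $I$, so $h'W^2\to0$ there. Integrating by parts on compact subintervals and passing to the limit, we obtain

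$$
q(u,\varphi)=q(w,w)+\frac12\int_IW^2\,d\mu.\tag{9}
$$

Second, since $\varphi\ge0$, the function $\varphi_n=\min(\varphi,nu)$ belongs to $V(\Gamma)$. Hence

$$
\int_{\{\varphi<nu\}}\nabla u\cdot\nabla\varphi
\le\int_\Omega\nabla u\cdot\nabla\varphi_n
=\lambda\int_\Omega u\varphi_n
\le\lambda\int_\Omega u\varphi.
$$

Because $u>0$ in $\Omega$, letting $n\to\infty$ gives $q(u,\varphi)\le0$.

Suppose that $\lambda(\Gamma')\ge\lambda$. Then both terms on the right of (9) are nonnegative, so both vanish. Thus $w$ is a nonnegative minimizer for $\lambda(\Gamma')$, and the graph of $h$ is a segment.

The trace of $w$ vanishes on the graph of $g$. It also vanishes on any vertical side, since $0\le w(x,y)\le W(x)$ and $W(\ell)=W(r)=0$. So it vanishes on $\partial\Omega$ outside one segment. That segment and $\Gamma'$, with their end points, cannot cover $\partial\Omega$. Hence $w$ vanishes on an open arc in $\partial\Omega\setminus\Gamma'$, contradicting the Lemma. ∎
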